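\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\vf}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\Zb}{\bar Z}
\newcommand{\oneb}{\bar 1}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The slice theorem for embeddable CR structures]{A Short Proof of the Slice Theorem for Embeddable CR Structures on the Three-sphere}
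\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curry and Ebenfelt constructed a linear slice for the action of contact diffeomorphisms on the marked CR structures near the standard $3$-sphere, and showed that its embeddable elements form a linear subspace described by spherical harmonics. Their proof relies on Lempert's stability theorem and on the theory of extremal discs for the Kobayashi metric. We give a short proof, in the smooth tame category, that uses neither. Stokes' theorem, applied to a Euclidean harmonic extension, shows that whenever a small deformation is embeddable, an explicit Neumann series embeds it. An $L^2$ estimate for Fourier modes then identifies the embeddable elements of the slice. The slice itself comes from one application of the Nash-Moser theorem, with no pseudodifferential calculus.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

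Compact strictly pseudoconvex CR manifolds of dimension five or more can always be realized in some $\bC^N$ \cite{BdM}. In dimension three this fails arbitrarily close to the standard sphere \cite{Rossi}, and it fails generically \cite{BE}. Which structures near the sphere are embeddable was studied by Burns and Epstein \cite{BE}, Lempert \cite{L92,L94,L97}, Bland \cite{Bland} and Epstein \cite{Epstein}, among others. The answer in the $C^\infty$ category is the slice theorem of Curry and Ebenfelt \cite[Theorem 1.3]{CE}. The purpose of this paper is to give a simpler proof of that theorem.

We mostly follow the notation of \cite{CE}. On the unit sphere $S^3\subset\bC^2$, with coordinates $(z,w)=(z_1,z_2)$, put
\[
Z=\bar w\frac{\partial}{\partial z}-\bar z\frac{\partial}{\partial w},\qquad Z_\vf=Z+\vf\Zb .
\]
Let $\fD$ be the set of $\vf\in C^\infty(S^3,\bC)$ with $\|\vf\|_\infty<1$. Each such \emph{deformation tensor} defines a CR structure on the standard contact distribution, with $T^{1,0}$ spanned by $Z_\vf$. We call $\vf$ \emph{embeddable}, and write $\vf\in\fD_{emb}$, if this structure has a smooth CR embedding in $\bC^2$. The embedding is not assumed to be near the identity. (For $\bC^N$ see Remark \ref{rem:CN}.)

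Write $\vf=\sum\vf_{p,q}$, where $\vf_{p,q}$ lies in the space $H_{p,q}$ of spherical harmonics of bidegree $(p,q)$. Consider the following real subspaces of $C^\infty(S^3,\bC)$:
\begin{align*}
\fD_{BE}&=\{\vf:\ \vf_{p,q}=0\text{ for }q<p+4\},\\
\fD'_{BE}&=\{\vf\in\fD_{BE}:\ \im(\Zb^2\vf_{p,p+4})=0\text{ for all }p\},\\
\fD_0^\perp&=\{\vf:\ \vf_{p,q}=0\text{ for }q\geq2\},\\
\cS&=\fD'_{BE}\oplus\fD_0^\perp .
\end{align*}

The group $\cC$ of contact diffeomorphisms acts on $\fD$ by pullback. To remove the isotropy at $\vf=0$ one follows Cheng and Lee \cite{CL} and \emph{marks} each structure by a point of its Cartan bundle. The space of marked structures is $\fD^m\cong\fD\times Y$, where $Y$ is the $8$-dimensional Cartan bundle of the standard sphere (see Section \ref{sec:markings}), and $\fD^m_{emb}\cong\fD_{emb}\times Y$. Fix any $y_0\in Y$ and define
\[
P(\Psi,\vf)=\Psi^*(\vf,y_0)\in\fD^m,\qquad \Psi\in\cC,\quad \vf\in\cS\cap\fD .
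\]
Tameness is meant in the sense of Hamilton \cite{Hamilton}, for the standard Sobolev norms $\|\cdot\|_s$. The next two statements are Theorems 1.2 and 1.3 of \cite{CE}, with the neighborhoods made explicit.

\begin{theorem}\label{thm:slice}
There are neighborhoods $\cU$ of $\id$ in $\cC$ and $\cV$ of $0$ in $\cS$ such that
\begin{itemize}
\item[(i)] $P$ is a smooth tame diffeomorphism of $\cU\times\cV$ onto a neighborhood of $(0,y_0)$ in $\fD^m$;
\item[(ii)] $\Psi^*(\cV\times\{y_0\})$ does not meet $\cV\times\{y_0\}$ for $\Psi\in\cU\setminus\{\id\}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:main}
The neighborhoods may be chosen so that, with $\cV_{emb}=\cV\cap\fD'_{BE}$,
\begin{itemize}
\item[(i)] $P$ restricts to a smooth tame immersion of $\cU\times\cV_{emb}$ whose image is the neighborhood $P(\cU\times\cV)\cap\fD^m_{emb}$ of $(0,y_0)$ in $\fD^m_{emb}$;
\item[(ii)] $\Psi^*(\cV_{emb}\times\{y_0\})$ does not meet $\cV_{emb}\times\{y_0\}$ for $\Psi\in\cU\setminus\{\id\}$.
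\end{itemize}
\end{theorem}

As in \cite{CE}, one obtains a normal form and a manifold structure (cf.\ \cite{Bland,L97}).

\begin{corollary}\label{cor:submanifold}
A sufficiently small $\vf\in\fD$ is embeddable if and only if $\vf=\Psi^*\sigma$ for some $\Psi\in\cU$ and $\sigma\in\cV_{emb}$. Near $0$, the set $\fD_{emb}$ is a smooth tame Fr\'echet submanifold of $\fD$.
\end{corollary}

What separates Theorem \ref{thm:main} from Theorem \ref{thm:slice} is the following statement. We prove it first, with no reference to contact diffeomorphisms or markings.

\begin{theorem}\label{thm:criterion}
There is $\eps_0>0$ such that a deformation tensor $\vf\in\fD_{BE}\oplus\fD_0^\perp$ with $\|\vf\|_3<\eps_0$ is embeddable if and only if $\vf\in\fD_{BE}$.
\end{theorem}

The ``if'' part is due to Burns and Epstein \cite[Theorem 5.3]{BE}, and the difficulty lies in the converse. The argument in \cite{CE}, which develops one of Bland \cite{Bland}, starts from an embedding near the identity, supplied by Lempert's stability theorem \cite{L94}. It passes to the circular representation of the enclosed convex domain, built from extremal discs \cite{L81,BD91}. It then normalizes the Kobayashi indicatrix by an equivariant Gray theorem and a second, $S^1$-invariant, slice theorem, and finally recovers the markings by moving the base point. The linear estimates there use the Heisenberg pseudodifferential calculus. For normal forms in finite regularity see \cite{Bland,BD11}.

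We replace all of this by two estimates. A Neumann series always produces functions $u_1,u_2$ near $\bar z,\bar w$ for which the errors $Z_\vf u_j$ are annihilated by $\Zb$. The first estimate (Proposition \ref{prop:stokes}) shows that such errors vanish if $\vf$ has any embedding at all. The second compares Fourier modes in the equations $Z_\vf u_j=0$ and $d(du_1\wedge du_2)=0$. It bounds the $\fD_0^\perp$ component $\mu$ of $\vf$ by
\[
\|\mu\|_{L^2}\leq C\|\vf\|_3\,\|\mu\|_{L^2},
\]
so that $\mu=0$. Apart from standard facts on Sobolev spaces and spherical harmonics, Theorem \ref{thm:criterion} needs only the Dirichlet problem for the Euclidean Laplacian. Theorem \ref{thm:slice} also needs the Nash-Moser theorem and the tame Lie group structure of $\cC$.

Several ideas come from earlier work. The Neumann series is a variant of the construction in \cite{BE}. Applying Stokes' theorem to the complex Hessian of a harmonic extension is Takeuchi's method \cite{Takeuchi}, inspired by Siu and Sampson, for proving that the CR Paneitz operator is nonnegative; see \cite{Wang} for a related integral formula. Chanillo, Chiu and Yang \cite{CCY} showed that this nonnegativity, with positive Webster curvature, gives a spectral gap for the Kohn Laplacian. Proposition \ref{prop:stokes} is a direct version of these two steps near the sphere. Takeuchi uses an asymptotically complex hyperbolic metric. We can use the Euclidean one because the unknown normal derivative enters only through a square of favorable sign. The infinitesimal slice is from \cite{BE}, and the plan of the Nash-Moser argument is that of \cite{CL,CE}. The results of \cite{CE} on one-parameter families of deformations are neither used nor reproved here.

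The paper is organized as follows. Section \ref{sec:prelim} fixes notation and proves an inversion lemma that supplies all the regularity and tame estimates we need. Section \ref{sec:embeddings} constructs the embeddings, and Section \ref{sec:criterion} proves Theorem \ref{thm:criterion}. Section \ref{sec:slice}, whose proof of Theorem \ref{thm:slice} depends only on Section \ref{sec:prelim}, completes the proofs of the slice theorems.

\section{Deformations of the Standard CR Sphere}\label{sec:prelim}

\subsection{Spherical harmonics}
Let $\theta=i(z\,d\bar z+w\,d\bar w)$ and $\theta^1=w\,dz-z\,dw$ on $S^3$. The coframe $(\theta,\theta^1,\theta^{\oneb})$ is dual to $(T,Z,\Zb)$, where $T$ generates the action $(z,w)\mapsto e^{it}(z,w)$, and
\begin{equation}\label{eq:structure}
d\theta=i\theta^1\wedge\theta^{\oneb},\quad d\theta^1=2i\theta\wedge\theta^1,\quad [Z,\Zb]=-iT,\quad [T,Z]=-2iZ .
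\end{equation}
We write $\langle f,g\rangle=\int f\bar g\,\theta\wedge d\theta$ and let $\|\cdot\|$ be the corresponding norm. The formal adjoint of $Z$ is $-\Zb$. Recall (see, e.g., \cite{Folland}) that $ZH_{p,q}\subset H_{p-1,q+1}$ and $\Zb H_{p,q}\subset H_{p+1,q-1}$, and that on $H_{p,q}$
\begin{equation}\label{eq:harmonics}
T=i(p-q),\qquad -\Zb Z=p(q+1),\qquad -Z\Zb=q(p+1).
\end{equation}
We call $p-q$ the \emph{weight} of $H_{p,q}$. Weights are Fourier modes for the circle action, so they add under multiplication. Elements of $\fD_{BE}$ have weights $\leq-4$.

For $m=0,1$ let $S_m$ be the orthogonal projection onto $\bigoplus_pH_{p,m}$. Thus $S_0$ is the Szeg\H{o} projection, $\Zb S_0=0$, $S_0Z=0$, and both $S_0$ and $S_1$ annihilate functions of weights $\leq-2$. Define $G$ on $H_{p,q}$ to be $-\Zb/(q(p+1))$ if $q\geq1$, and $0$ if $q=0$. Then
\begin{equation}\label{eq:G}
ZG=I-S_0,\qquad (I-GZ)u=\sum_q u_{0,q}.
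\end{equation}
By \eqref{eq:harmonics}, $\|G\|\leq 1$. The operators $\Zb G$ and $G\Zb$ send $H_{p,q}$ to $H_{p+2,q-2}$. For $q\geq2$ they multiply squared norms by $\frac{(q-1)(p+2)}{q(p+1)}$ and its reciprocal, respectively. Hence
\begin{equation}\label{eq:beurling}
\Zb G\text{ and }G\Zb\text{ raise weights by $4$ and have $L^2$ norm at most }\sqrt2 .
\end{equation}

\subsection{Invariant operators}
The linear action of $\mathrm{SU}(2)$ on $S^3$ commutes with $T$, $Z$, $\Zb$ and preserves each $H_{p,q}$. Its infinitesimal generators $R_1,R_2,R_3$ frame $TS^3$, so we may take $\|u\|_s^2=\sum_{|J|\leq s}\|R^Ju\|^2$. We call an operator \emph{invariant} if it is real-linear, bounded on $L^2$, and commutes with $\mathrm{SU}(2)$. Such an operator commutes with the $R_i$ and is therefore bounded for every norm $\|\cdot\|_s$. Examples are $G$, $\Zb G$, $G\Zb$ and the projection onto any sum of spaces $H_{p,q}$.

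\begin{lemma}\label{lem:inverse}
Let $B_1,\dots,B_N$ be invariant operators. For smooth functions $c=(c_1,\dots,c_N)$ put $K_cu=\sum c_jB_ju$. There is $\delta>0$ such that, for $\|c\|_\infty<\delta$, the operator $I+K_c$ is bijective on $L^2$ and on $C^\infty(S^3,\bC)$. Moreover, the map $(c,f)\mapsto(I+K_c)^{-1}f$ is smooth tame.
\end{lemma}

\begin{proof}
Choose $\delta$ so that $\|K_c\|\leq\frac12$ on $L^2$, and put $V_c=(I+K_c)^{-1}$. Let $f$ be smooth and $u=V_cf$. For $a\in\mathrm{SU}(2)$ we have $u\circ a=V_{c\circ a}(f\circ a)$, and the right side is a smooth $L^2$-valued function of $a$. Hence every $R^Ju$ is in $L^2$, and $u$ is smooth.

Apply $R^J$, $|J|\leq s$, to $(I+K_c)u=f$. Since the $R_i$ commute with the $B_j$, the Leibniz rule and $\|V_c\|\leq2$ give
\[
\|u\|_s\leq C_s\Big(\|f\|_s+\sum_{k=1}^s\|c\|_{C^k}\|u\|_{s-k}\Big).
\]
We use the standard interpolation inequalities
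\begin{align*}
\|c\|_{C^k}\|f\|_{s-k}&\leq C_s(\|c\|_\infty\|f\|_s+\|c\|_{C^s}\|f\|),\\
\|c\|_{C^k}\|c\|_{C^{s-k}}&\leq C_s\|c\|_\infty\|c\|_{C^s}.
\end{align*}
Induction on $s$ then yields the tame estimate $\|u\|_s\leq C_s(\|f\|_s+\|c\|_{C^s}\|f\|)$. Finally, the identity $V_{c'}-V_c=-V_{c'}K_{c'-c}V_c$ shows that $V_cf$ is continuous, with derivative $-V_cK_{\dot c}V_cf$ in the direction $\dot c$. So derivatives of all orders exist and are tame.
\end{proof}

\subsection{Contact diffeomorphisms and markings}\label{sec:markings}
This subsection is needed only in Section \ref{sec:slice}. The group $\cC$ is a smooth tame Lie subgroup of the diffeomorphism group, with a chart at the identity modeled on $C^\infty(S^3,\bR)$ \cite[Theorem C]{CL}. A real function $g$ corresponds to the contact vector field
\[
X_g=gT+i(\Zb g)Z-i(Zg)\Zb .
\]
From \eqref{eq:structure} we get
\[
[X_g,Z]=-i(2g+Z\Zb g)Z+i(Z^2g)\Zb,
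\]
and $[X_g,\Zb]$ is the conjugate of this. If $[X_g,Z_\vf]=bZ+c\Zb$, then pullback by the flow of $X_g$ changes $\vf$ at the rate $c-\vf b$. This rate equals $iZ^2g+iL_\vf g$, where
\begin{equation}\label{eq:L}
L_\vf g=\vf(Z\Zb+\Zb Z+4)g+\vf^2\Zb^2g-iX_g\vf .
\end{equation}
In particular, the infinitesimal automorphisms of the standard sphere correspond to the $8$-dimensional space
\[
\fk=\{g\text{ real}:Z^2g=0\}=\{g\text{ real}:g_{p,q}=0\text{ unless }p,q\leq1\}.
\]
Let $\fk^\perp$ be its orthogonal complement in $C^\infty(S^3,\bR)$.

We recall the Cartan bundle in the form given in \cite{CM}. Let $E=\{r\theta:r>0\}\subset T^*S^3$, with tautological form $\omega=r\theta$. A marking of $\vf$ is a point of $E$ together with a real covector $\eta$ and a complex covector $\omega^1$ at that point, such that
\[
\omega^1\in\mathrm{span}\{\theta,\ \theta^1-\bar\vf\theta^{\oneb}\},\qquad d\omega=i\omega^1\wedge\overline{\omega^1}+\omega\wedge\eta .
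\]
The substitution $\theta^1\mapsto(1-|\vf|^2)^{-1/2}(\theta^1-\bar\vf\theta^{\oneb})$, with $\theta$ and $dr$ fixed, preserves $\omega$ and $d\omega$. It identifies the markings of $\vf$ with the manifold $Y$ of markings of $0$, whence $\fD^m\cong\fD\times Y$.

Contact diffeomorphisms near the identity lift to $E$ and pull back markings. The $Y$ component of $\Psi^*(\vf,y)$ is a smooth function of $y$ and of finite jets of $\Psi^{-1}$ and $\vf$ at the base point of $y$. The $\fD$ component is a fractional linear expression in $\vf\circ\Psi$ with coefficients formed from $d\Psi$. The action is therefore smooth tame. The only other fact we use about markings is the classical one that the automorphism group $\mathrm{PU}(2,1)$ of the sphere acts simply transitively on $Y$.

\section{Embeddings from Solutions to a Beltrami Equation}\label{sec:embeddings}

A function $u$ solves $Z_\vf u=0$ exactly when $\bar u$ is CR for the structure $\vf$. It is convenient to work with $u$ rather than $\bar u$. From now on $C$ denotes constants independent of $\vf$.

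\subsection{A consequence of Stokes' theorem}
The following proposition is the only place where we use the existence of an embedding.

\begin{proposition}\label{prop:stokes}
Let $\vf$ be embeddable, with $\|\vf\|_{C^1}$ sufficiently small. If $u$ is smooth and $\Zb Z_\vf u=0$, then $Z_\vf u=0$.
\end{proposition}

\begin{proof}
Use an embedding to identify $S^3$ with the boundary of a bounded domain $\Omega\subset\bC^2$. We first check that $\theta\wedge d\theta$ gives the boundary orientation. If $\rho$ is a defining function, negative in $\Omega$, then $\vartheta=i\bar\partial\rho|_{\partial\Omega}$ is a nonvanishing real multiple of $\theta$. So $\vartheta\wedge d\vartheta$ is a positive multiple of $\theta\wedge d\theta$. At a boundary point farthest from the origin the Levi form of $\rho$ is positive, so there $d\rho\wedge\vartheta\wedge d\vartheta=i\partial\rho\wedge\bar\partial\rho\wedge i\partial\bar\partial\rho>0$, as required.

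Let $\tilde u\in C^\infty(\overline\Omega)$ be the Euclidean harmonic extension of $u$, and put $\xi=\partial\tilde u$. Since $\tilde u_{1\bar1}+\tilde u_{2\bar2}=0$, we have $d\bar\xi\wedge d\xi=-4\sum_{j,k}|\tilde u_{j\bar k}|^2\,dV$. By Stokes' theorem,
\begin{equation}\label{eq:sign}
\int_{S^3}\bar\xi\wedge d\xi\leq0 .
\end{equation}

On $S^3$ write $\xi=A\theta^1+B\theta^{\oneb}+a\theta$. As $\xi$ has type $(1,0)$, we have $\xi(\overline{Z_\vf})=0$ and $\xi(Z_\vf)=Z_\vf u$. That is,
\begin{equation}\label{eq:AB}
B=-\bar\vf A,\qquad (1-|\vf|^2)A=Z_\vf u .
\end{equation}
With $F=ZB-\Zb A$, the structure equations \eqref{eq:structure} give
\[
d\xi=(TA+2iA-Za)\,\theta\wedge\theta^1+(TB-2iB-\Zb a)\,\theta\wedge\theta^{\oneb}+(F+ia)\,\theta^1\wedge\theta^{\oneb}.
\]
Wedge with $\bar\xi$, use $\theta\wedge\theta^1\wedge\theta^{\oneb}=-i\theta\wedge d\theta$, and integrate by parts in the terms containing $Za$ and $\Zb a$. The result is
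\[
\int_{S^3}\bar\xi\wedge d\xi=\langle(2-iT)A,A\rangle+\langle(2+iT)B,B\rangle+\|a-iF\|^2-\|F\|^2 .
\]
Since $-iT=[Z,\Zb]$, we have $\langle-iTf,f\rangle=\|Zf\|^2-\|\Zb f\|^2$ for every smooth $f$. Discarding the nonnegative terms $2\|B\|^2$, $\|\Zb B\|^2$ and $\|a-iF\|^2$, we obtain from \eqref{eq:sign} that
\begin{equation}\label{eq:key}
2\|A\|^2+\|ZA\|^2\leq\|\Zb A\|^2+\|ZB\|^2+\|F\|^2\leq3\|\Zb A\|^2+3\|ZB\|^2 .
\end{equation}
By \eqref{eq:AB} and the hypothesis $\Zb Z_\vf u=0$,
\[
\|ZB\|\leq C\|\vf\|_{C^1}(\|A\|+\|ZA\|),\qquad\|\Zb A\|\leq C\|\vf\|_{C^1}\|A\| .
\]
For small $\|\vf\|_{C^1}$, inequality \eqref{eq:key} therefore forces $A=0$, and so $Z_\vf u=0$.
\end{proof}

\subsection{Construction of the embedding}
Let $\eps=\|\vf\|_3$ be small. In dimension three the Sobolev space $H^3$ is an algebra and embeds in $C^1$. For $j=1,2$ define
\begin{equation}\label{eq:uv}
v_j=-\sum_{n\geq0}(-\vf\Zb G)^n(\vf\Zb\bar z_j),\qquad u_j=\bar z_j+Gv_j .
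\end{equation}
The series converges in $H^3$, with $\|v_j\|_3\leq C\eps$, and solves $(I+\vf\Zb G)v_j=-\vf\Zb\bar z_j$. By Lemma \ref{lem:inverse}, $v_j$ and $u_j$ are smooth. Using \eqref{eq:G} we find
\begin{equation}\label{eq:error}
Z_\vf u_j=-S_0v_j,\qquad\|u_j-\bar z_j\|_{C^1}\leq C\eps .
\end{equation}

\begin{proposition}\label{prop:embedding}
If $\|\vf\|_3$ is sufficiently small, then $\vf$ is embeddable if and only if $S_0v_1=S_0v_2=0$. In that case $(\bar u_1,\bar u_2)$ is a CR embedding.
\end{proposition}

\begin{proof}
If $S_0v_1=S_0v_2=0$, then by \eqref{eq:error} the map $(\bar u_1,\bar u_2)$ is CR and $C^1$-close to the inclusion, so it is an embedding. Conversely, let $\vf$ be embeddable. Since $\Zb Z_\vf u_j=-\Zb S_0v_j=0$, Proposition \ref{prop:stokes} gives $S_0v_j=0$.
\end{proof}

\begin{remark}\label{rem:CN}
The proof of \eqref{eq:sign} works for a strictly pseudoconvex domain in any K\"ahler surface. A structure embeddable in some $\bC^N$ bounds such a domain, by \cite[Theorem 10.4]{HL} and \cite[Theorem 8.1]{L95}. So all our results remain true with that notion of embeddability, and Proposition \ref{prop:embedding} recovers Lempert's stability theorem \cite{L94} at the standard sphere. This remark is not used below.
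\end{remark}

\section{Embeddable Deformations in the Slice}\label{sec:criterion}

Throughout this section
\[
\vf=\beta+\mu,\qquad\beta\in\fD_{BE},\quad\mu\in\fD_0^\perp,
\]
and $\eps=\|\vf\|_3$ is small. Note that $\|\beta\|_\infty\leq C\|\beta\|_3\leq C\eps$. The next lemma says that, in the equations we shall meet, $\beta$ can contribute to the harmonics with $q\leq1$ only through its interaction with $\mu$.

\begin{lemma}\label{lem:modes}
Let $Q$ be $\Zb G$ or $G\Zb$. Suppose that $k$ is smooth, $\|k\|_\infty\leq2$, and $k+Q(\vf k)$ has weights $\leq1$. Then
\[
\|S_m(\beta k)\|\leq C\eps\|\mu\|,\qquad m=0,1 .
\]
\end{lemma}

\begin{proof}
Write $f^+$ for the part of $f$ of weights $\geq2$. The function $\beta(k-k^+)$ has weights $\leq-3$. By \eqref{eq:beurling}, its image under $Q$ has weights $\leq1$. The hypothesis therefore gives
\[
k^+=-\big(Q(\beta k^++\mu k)\big)^+ .
\]
Thus $\|k^+\|\leq\sqrt2\,(C\eps\|k^+\|+2\|\mu\|)$, and so $\|k^+\|\leq4\|\mu\|$ for small $\eps$. Since $S_m$ annihilates $\beta(k-k^+)$, we conclude that $\|S_m(\beta k)\|\leq\|\beta k^+\|\leq C\eps\|\mu\|$.
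\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Suppose $\mu=0$. Then $\vf\Zb\bar z_j$ has weights $\leq-3$, and $\vf\Zb G$ preserves this property by \eqref{eq:beurling}. So the functions $v_j$ in \eqref{eq:uv} have weights $\leq-3$. Hence $S_0v_j=0$, and $\vf$ is embeddable by Proposition \ref{prop:embedding}.

Now suppose that $\vf$ is embeddable, so that $S_0v_j=0$ and $Z_\vf u_j=0$. We apply Lemma \ref{lem:modes} to three functions. The first two are $k_j=\Zb u_j$. We have $v_j=Zu_j=-\vf k_j$, and hence
\begin{equation}\label{eq:k}
k_j+\Zb G(\vf k_j)=\Zb\bar z_j,\qquad S_0(\vf k_j)=0 .
\end{equation}
Here $\Zb\bar z_1=w$ and $\Zb\bar z_2=-z$ have weight $1$.

The third function comes from the $2$-form $du_1\wedge du_2$. Its contraction with $Z_\vf$ vanishes, so
\[
du_1\wedge du_2=ih\,\theta\wedge(\theta^{\oneb}-\vf\theta^1),\qquad ih=(Tu_1)\Zb u_2-(Tu_2)\Zb u_1 .
\]
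This form is closed, and so are $\theta\wedge\theta^1$ and $\theta\wedge\theta^{\oneb}$. Therefore
\[
Zh+\Zb(\vf h)=0 .
\]
Apply $G$ and $S_0$ to this equation. Using \eqref{eq:G}, the identity $S_0\Zb=\Zb S_1$, and the injectivity of $\Zb$ on each $H_{p,1}$, we get
\begin{equation}\label{eq:h}
h+G\Zb(\vf h)=\sum_qh_{0,q},\qquad S_1(\vf h)=0 .
\end{equation}
The sum on the right has weights $\leq0$.

By \eqref{eq:error}, the functions $k_1,k_2,h$ are uniformly within $C\eps$ of $w,-z,1$, respectively. By \eqref{eq:k} and \eqref{eq:h}, Lemma \ref{lem:modes} applies to each of them. Let $k$ be one of the three and $e$ its approximate value. Take $m=0$ for $k_1,k_2$ and $m=1$ for $h$. Then $S_m(\vf k)=0$ reads
\[
S_m(\mu e)=-S_m\big(\mu(k-e)\big)-S_m(\beta k).
\]
It follows that
\begin{equation}\label{eq:three}
\|S_0(w\mu)\|+\|S_0(z\mu)\|+\|S_1\mu\|\leq C\eps\|\mu\| .
\end{equation}
Finally, $\mu=S_0\mu+S_1\mu$, and multiplication by $z_j$ preserves the range of $S_0$. Hence
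\[
z_jS_0\mu=S_0(z_j\mu)-S_0(z_jS_1\mu).
\]
Since $|z|^2+|w|^2=1$, estimate \eqref{eq:three} now gives $\|S_0\mu\|\leq C\eps\|\mu\|$ as well. Thus $\|\mu\|\leq C\eps\|\mu\|$, and $\mu=0$ when $\eps$ is small.
\end{proof}

\section{Proof of Theorem \ref{thm:slice} and Theorem \ref{thm:main}}\label{sec:slice}

We use the Nash-Moser theorem in the following form \cite[Part III, Theorem 1.1.1]{Hamilton}. Let $P$ be a smooth tame map from an open subset of a tame Fr\'echet space to a tame Fr\'echet space. If $DP(x)$ is bijective for every $x$, and $(x,y)\mapsto DP(x)^{-1}y$ is smooth tame, then $P$ is locally invertible with smooth tame local inverses. We begin with the linear problem at the origin.

\begin{lemma}\label{lem:linear}
For each $\chi\in C^\infty(S^3,\bC)$ there is a unique $g=\Gamma\chi\in\fk^\perp$ with $\chi-iZ^2g\in\cS$. If $W$ is a product of at most two factors $Z$ or $\Zb$, then $W\Gamma$ is an invariant operator.
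\end{lemma}

\begin{proof}
Put $\gamma=-iG^2\chi$, so that $\gamma_{p,q}=0$ for $p\leq1$. For $p\geq2$, the component of $\chi-iZ^2g$ in $H_{p-2,q+2}$ is $iZ^2(\gamma_{p,q}-g_{p,q})$. Also, $\Zb^2Z^2$ is a positive constant on $H_{p,p}$ for $p\geq 2$. So for real $g$, the condition $\chi-iZ^2g\in\cS$ says precisely that
\[
g_{p,q}=\gamma_{p,q}\quad(p\geq2,\ p>q),\qquad g_{p,p}=\re\gamma_{p,p}\quad(p\geq2).
\]
Since $g_{q,p}=\overline{g_{p,q}}$, the unique solution in $\fk^\perp$ is
\[
\Gamma\chi=\re\Big(2\sum_{p>q}\gamma_{p,q}+\sum_p\gamma_{p,p}\Big).
\]
This formula commutes with $\mathrm{SU}(2)$. By \eqref{eq:harmonics}, for $p\geq2$,
\[
\|\gamma_{p,q}\|=\frac{\|\chi_{p-2,q+2}\|}{\sqrt{p(p-1)(q+1)(q+2)}}\leq\frac{C\|\chi_{p-2,q+2}\|}{(p+1)(q+1)} .
\]
On the other hand, $W$ has norm at most $C(p+1)(q+1)$ on both $H_{p,q}$ and $H_{q,p}$, and it maps distinct harmonic spaces to orthogonal ones. Hence $W\Gamma$ is bounded on $L^2$.
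\end{proof}

In particular, $\cS$ is the range of the invariant projection $I-iZ^2\Gamma$, and $S_0+S_1$ splits it as $\fD'_{BE}\oplus\fD_0^\perp$. All three spaces are thus tame direct summands of $C^\infty(S^3,\bC)$, and so are tame Fr\'echet spaces.

\begin{proof}[Proof of Theorem \ref{thm:slice}]
Since $P(\id,\vf)=(\vf,y_0)$, Section \ref{sec:markings} shows that
\[
DP(\id,\vf)(g,\sigma)=\big(iZ^2g+iL_\vf g+\sigma,\ m_\vf g\big),\qquad g\in C^\infty(S^3,\bR),\ \sigma\in\cS .
\]
Here $m_\vf g\in T_{y_0}Y$ is linear in $g$ and smooth tame in $(\vf,g)$. The restriction $m_0|_\fk$ is an isomorphism, because $\mathrm{PU}(2,1)$ acts simply transitively on $Y$.

Let $\Lambda_\vf$ be the restriction of the first component to $\fk^\perp\times\cS$. By Lemma \ref{lem:linear}, $\Lambda_0$ has the tame inverse $\chi\mapsto(\Gamma\chi,\chi-iZ^2\Gamma\chi)$, and
\[
\Lambda_\vf\Lambda_0^{-1}=I+iL_\vf\Gamma .
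\]
By \eqref{eq:L}, $iL_\vf\Gamma=\sum c_j(\vf)W_j\Gamma$. Each $W_j$ is a product of at most two factors $Z$ or $\Zb$, and each $c_j(\vf)$ is a polynomial in $\vf$ and its first derivatives with no constant term. Lemmas \ref{lem:linear} and \ref{lem:inverse} show that, for $\|\vf\|_{C^1}$ small, $\Lambda_\vf$ is bijective and $(\vf,\chi)\mapsto\Lambda_\vf^{-1}\chi$ is smooth tame.

To solve $DP(\id,\vf)(g,\sigma)=(\chi,\dot y)$, write $g=\kappa+g'$ with $\kappa\in\fk$ and $g'\in\fk^\perp$. The first component of the equation is equivalent to
\[
(g',\sigma)=\Lambda_\vf^{-1}(\chi-iL_\vf\kappa).
\]
Substituting this into $m_\vf(\kappa+g')=\dot y$ leaves a linear system of eight equations for $\kappa\in\fk$. Its matrix is smooth tame in $\vf$ and equals $m_0|_\fk$ at $\vf=0$, so it is invertible for small $\vf$. Hence $DP(\id,\vf)$ has a smooth tame family of inverses near $\vf=0$.

Now differentiate the identity $P(\Psi'\circ\Psi,\vf)=\Psi^*P(\Psi',\vf)$ at $\Psi'=\id$. This expresses $DP(\Psi,\vf)$ as $DP(\id,\vf)$ composed with the derivatives of a right translation of $\cC$ and of the map $\Psi^*$. Both have smooth tame families of inverses, obtained by replacing $\Psi$ by $\Psi^{-1}$. The Nash-Moser theorem therefore applies and gives (i).

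For (ii), suppose $\Psi^*(\vf,y_0)=(\vf',y_0)$ with $\Psi\in\cU$ and $\vf,\vf'\in\cV$. Then $P(\Psi,\vf)=P(\id,\vf')$, and so $\Psi=\id$ by (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Shrink $\cV$ so that $\|\vf\|_3<\eps_0$ on $\cV$. Embeddability is invariant under pullback. So by Theorem \ref{thm:criterion}, for $(\Psi,\vf)\in\cU\times\cV$, we have $P(\Psi,\vf)\in\fD^m_{emb}$ if and only if $\vf\in\cS\cap\fD_{BE}=\fD'_{BE}$. That is,
\[
P(\cU\times\cV_{emb})=P(\cU\times\cV)\cap\fD^m_{emb}.
\]
Since $P$ is a smooth tame diffeomorphism and $\fD'_{BE}$ is a tame direct summand of $\cS$, the restriction of $P$ to $\cU\times\cV_{emb}$ is a smooth tame immersion. This proves (i). Part (ii) is contained in Theorem \ref{thm:slice}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:submanifold}]
The first assertion is Theorem \ref{thm:main} applied to $(\vf,y_0)$. For the second, combine $P$ with the chart of $\cC$ to get tame coordinates $(\kappa,g',\sigma)\in\fk\times\fk^\perp\times\cS$ on $\fD^m$ near $(0,y_0)$. Let $y$ be the projection to $Y$. The $8\times8$ matrix $\partial y/\partial\kappa$ equals $m_0|_\fk$ at the origin, so it is invertible nearby. By the inverse function theorem quoted above, $(y,g',\sigma)$ are also tame coordinates. Hence $(g',\sigma)$ are tame coordinates on $\fD\times\{y_0\}$. In them $\fD_{emb}$ is given by the linear condition $\sigma\in\fD'_{BE}$.
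\end{proof}

\begin{thebibliography}{99}

\bibitem{Bland} J.~S. Bland, \emph{Contact geometry and CR structures on $S^3$}, Acta Math. \textbf{172} (1994), 1--49.

\bibitem{BD91} J.~Bland and T.~Duchamp, \emph{Moduli for pointed convex domains}, Invent. Math. \textbf{104} (1991), 61--112.

\bibitem{BD11} J.~Bland and T.~Duchamp, \emph{The space of Cauchy-Riemann structures on 3-D compact contact manifolds}, J. Differential Geom. \textbf{88} (2011), 189--230.

\bibitem{BdM} L.~Boutet de Monvel, \emph{Int\'egration des \'equations de Cauchy-Riemann induites formelles}, S\'eminaire Goulaouic-Lions-Schwartz 1974--1975, Exp. No.~9.

\bibitem{BE} D.~M. Burns and C.~L. Epstein, \emph{Embeddability for three-dimensional CR-manifolds}, J. Amer. Math. Soc. \textbf{3} (1990), 809--841.

\bibitem{CCY} S.~Chanillo, H.-L. Chiu and P.~Yang, \emph{Embeddability for 3-dimensional Cauchy-Riemann manifolds and CR Yamabe invariants}, Duke Math. J. \textbf{161} (2012), 2909--2921.

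\bibitem{CL} J.-H. Cheng and J.~M. Lee, \emph{A local slice theorem for 3-dimensional CR structures}, Amer. J. Math. \textbf{117} (1995), 1249--1298.

\bibitem{CM} S.~S. Chern and J.~K. Moser, \emph{Real hypersurfaces in complex manifolds}, Acta Math. \textbf{133} (1974), 219--271.

\bibitem{CE} S.~N. Curry and P.~Ebenfelt, \emph{Deformations and embeddings of three-dimensional strictly pseudoconvex CR manifolds}, arXiv:2007.00547.

\bibitem{Epstein} C.~L. Epstein, \emph{A relative index on the space of embeddable CR-structures, I, II}, Ann. of Math. (2) \textbf{147} (1998), 1--59, 61--91.

\bibitem{Folland} G.~B. Folland, \emph{The tangential Cauchy-Riemann complex on spheres}, Trans. Amer. Math. Soc. \textbf{171} (1972), 83--133.

\bibitem{Hamilton} R.~S. Hamilton, \emph{The inverse function theorem of Nash and Moser}, Bull. Amer. Math. Soc. (N.S.) \textbf{7} (1982), 65--222.

\bibitem{HL} F.~R. Harvey and H.~B. Lawson, \emph{On boundaries of complex analytic varieties, I}, Ann. of Math. (2) \textbf{102} (1975), 223--290.

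\bibitem{L81} L.~Lempert, \emph{La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France \textbf{109} (1981), 427--474.

\bibitem{L92} L.~Lempert, \emph{On three-dimensional Cauchy-Riemann manifolds}, J. Amer. Math. Soc. \textbf{5} (1992), 923--969.

\bibitem{L94} L.~Lempert, \emph{Embeddings of three-dimensional Cauchy-Riemann manifolds}, Math. Ann. \textbf{300} (1994), 1--15.

\bibitem{L95} L.~Lempert, \emph{Algebraic approximations in analytic geometry}, Invent. Math. \textbf{121} (1995), 335--353.

\bibitem{L97} L.~Lempert, \emph{Spaces of Cauchy-Riemann manifolds}, in CR-geometry and overdetermined systems, Adv. Stud. Pure Math. \textbf{25} (1997), 221--236.

\bibitem{Rossi} H.~Rossi, \emph{Attaching analytic spaces to an analytic space along a pseudoconcave boundary}, Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965, 242--256.

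\bibitem{Takeuchi} Y.~Takeuchi, \emph{Nonnegativity of the CR Paneitz operator for embeddable CR manifolds}, Duke Math. J. \textbf{169} (2020), 3417--3438.

\bibitem{Wang} X.~Wang, \emph{An integral formula in K\"ahler geometry with applications}, arXiv:1408.2624.

\end{thebibliography}

\end{document}
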